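\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ri}{\operatorname{relint}}

\begin{document}

\title{Surface area measures of small caps of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a series of papers Plakhov studied the surface area measure of a small cap of a convex body, normalized by the area of its base. At regular and conical points he found its limit in every dimension. At ridge points many different limits occur, and his results there are three dimensional.

In the first part of this paper we determine all the limits, in every dimension, when the relevant cone of normals is two dimensional. They are characterized by one explicit integral inequality.

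In the second part we allow arbitrary ridge points. We determine the possible supports of the limits, and prove a Minkowski existence theorem showing that in the interior of the cone of normals every finite measure occurs up to a constant factor.
\end{abstract}

\maketitle

\section{Limit measures of small caps}\label{sec:intro}

Our results fall into two groups, which we introduce separately. This section describes the problem and earlier work on it, and ends with the first main theorem. Its proof occupies Sections \ref{sec:cones} and \ref{sec:planar}. The results on general ridge points are presented in Section \ref{sec:general} and proved in Section \ref{sec:existence}.

A \emph{convex body} is a compact convex set $C\subseteq\RR^n$ with non-empty interior. We write $h_C$ for its support function, and $|\cdot|$ for both the Euclidean norm and the volume of the appropriate dimension. The \emph{surface area measure} $S_C$ is the image of the area measure of $\partial C$ under the Gauss map. For every compact convex set $L$ it satisfies
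\begin{equation}\label{eq:variation}
\int_{\Sph}h_L\dd S_C=\lim_{\varepsilon\to0^+}\frac{|C+\varepsilon L|-|C|}{\varepsilon}.
\end{equation}
This quantity is $n$ times a mixed volume, so it is increasing in $C$. We will also use the weak continuity of $S_C$ in the Hausdorff metric, and the rule
\begin{equation}\label{eq:linear}
\int h\dd S_{AC}=|\det A|\int h(A^{-T}u)\dd S_C(u)
\end{equation}
for invertible linear maps $A$ and continuous $1$-homogeneous functions $h$. Our reference for such facts is \cite{Schneider}.

Minkowski's existence theorem says which measures are of the form $S_C$. We are interested in the local version of this question. Fix $e\in\Sph$, and for small $t>0$ consider the cap and its base,
\[
C_t=\{x\in C:\langle x,e\rangle\ge h_C(e)-t\},\qquad
B_t=\{x\in C:\langle x,e\rangle=h_C(e)-t\}.
\]

\begin{defn}
The normalized measure of the cap $C_t$ is
\[
\nu_t=\frac{S_{C_t}}{|B_t|}-\delta_{-e}.
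\]
A \emph{partial limit} of $(C,e)$ is a weak limit of $\nu_{t_j}$ for some sequence $t_j\to0^+$. If $\nu_t$ converges as $t\to0^+$ we speak of \emph{the limit} of $(C,e)$.
\end{defn}

Thus $\nu_t$ records the normals of the part of $\partial C$ that was cut off. Since $S_{C_t}$ is centered, $\int u\dd\nu_t(u)=e$.

We always place the origin in the relative interior of the face of $C$ with outer normal $e$, and let $N=\{u:h_C(u)=0\}$ be the normal cone there. The origin is called a regular point if $\dim N=1$, a conical point if $\dim N=n$, and a \emph{ridge point} otherwise. The measures $\nu_t$ were introduced by Plakhov, who proved the following:

\begin{thm}[\cite{PlRidge}, \cite{PlRegular}]\label{thm:plakhov}
Assume that $C\cap e^\perp=\{0\}$ and $e\in\ri N$.
\begin{enumerate}
\item At a regular point the limit exists and equals $\delta_e$.
\item At a conical point the limit exists, and equals the normalized measure of a cap of the tangent cone.
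\item At a ridge point in $\RR^3$, the support of every partial limit lies in the arc $N\cap\mathbb{S}^2$ and contains its endpoints. Every closed set with these two properties is the support of a limit.
\end{enumerate}
\end{thm}

His motivation was Newton's problem of minimal resistance, and part (3) is used in \cite{PlNewton} to study the singular points of minimizers. Ridge points in higher dimensions are left untreated in \cite{PlRegular}. A longer study of the three dimensional case is \cite{PlLocal}. Its full text was not available to us, and we claim no priority for statements in $\RR^3$ that may appear there.

We would like to know the limit measures themselves, and to know them in every dimension. To cover all positions of $e$ at once, let $F$ be the face of $N$ that contains $e$ in its relative interior. This is the \emph{touching cone} of $C$ at $e$, and it equals $N$ in the setting of Theorem \ref{thm:plakhov}. We will see that every partial limit is concentrated on $F$.

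Suppose now that $\dim F=2$, and let $\nu$ be a finite measure on the arc $F\cap\Sph$ with $\int u\dd\nu=e$. By Minkowski's theorem in the plane spanned by $F$, the measure $\nu+\delta_{-e}$ is the length measure of a compact convex set $M_\nu$ (a segment if $\nu=\delta_e$). The edge of $M_\nu$ with outer normal $-e$ has length $1$, and we call it the base. Let $T$ be the triangle on the same base whose other outer normals are the endpoints of the arc. Then $M_\nu\subseteq T$.

\begin{defn}
For $0\le x\le1$, let $w_\nu(x)$ be the length of the section of $M_\nu$ parallel to the base, at $x$ times the height of $T$ above it. Empty sections have length $0$.
\end{defn}

Clearly $w_\nu(x)\le1-x$. Our first main theorem says that $\nu$ is a limit exactly when the loss in this inequality is not too large:

\begin{thm}\label{thm:planar}
Let $n\ge3$ and $k=n-2$. Let $F\subseteq\RR^n$ be a two dimensional pointed closed convex cone, and let $e\in\ri F$ be a unit vector. For a finite Borel measure $\nu$ on $\Sph$ the following are equivalent:
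\begin{enumerate}
\item $\nu$ is a partial limit of $(C,e)$ for a convex body $C$ with touching cone $F$ at $e$.
\item $\nu$ is the limit of $(C,e)$ for a convex body $C$ with $C\cap e^\perp=\{0\}$ and normal cone $F$ at the origin.
\item $\nu$ is concentrated on $F$, $\int u\dd\nu=e$, and
\begin{equation}\label{eq:criterion}
\int_0^1\frac{1-x-w_\nu(x)}{x^{2+1/k}}\dd x\le\frac{k^2}{k+1}.
\end{equation}
\end{enumerate}
\end{thm}

If $\dim F=1$ the limit is $\delta_e$, and if $\dim F=n$ it is given by Theorem \ref{thm:plakhov}(2). So in $\RR^3$ we now have the complete list of limits, over all convex bodies and all directions.

The finiteness of the integral in \eqref{eq:criterion} already says much more than that the endpoints belong to the support:

\begin{cor}\label{cor:endpoints}
Let $\nu$ be a partial limit with $\dim F=2$, and let $I_\varepsilon$ be a closed subarc of $F\cap\Sph$ of length $\varepsilon$ starting at a fixed endpoint. Then
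\[
\limsup_{\varepsilon\to0^+}\frac{\nu(I_\varepsilon)}{\varepsilon^{n-2}}=\infty.
\]
In particular, in $\RR^3$ no measure with a bounded density on the arc is a partial limit.
\end{cor}

\section{Comparison with cones of revolution}\label{sec:cones}

Here we construct a family of limits, and show that every partial limit dominates a member of this family. Both parts of the paper depend on these two facts, so we allow $F$ to be any pointed closed convex cone with $e\in\ri F$ and $2\le m=\dim F\le n-1$. Set $k=n-m$. Let $E$ be the span of $F$, let $\pi$ be the orthogonal projection onto $E$, and write points of $\RR^n$ as $(x,z)\in E\times E^\perp$. Define
\[
\tau(x)=-\langle x,e\rangle,\qquad K=\{x\in E:\langle x,u\rangle\le0\text{ for all }u\in F\},
\]
and $D=K\cap\{\tau=1\}$. The set $D$ is compact, convex and $(m-1)$-dimensional.

\begin{lem}\label{lem:basic}
Assume $C$ has touching cone $F$ at $e$. Then partial limits exist, and each of them is concentrated on $F$ and satisfies $\int u\dd\nu=e$. Moreover, $t^{-1}\pi(B_t)\to D$ as $t\to0^+$.
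\end{lem}

\begin{proof}
By Brunn's theorem, $|B_s|\le2^{n-1}|B_t|$ for $0\le s\le t$ and $t$ small. Since $h_C=h_{C_t}$ holds $\nu_t$-almost everywhere and $\int h_{C_t}\dd S_{C_t}=n|C_t|$, we get
\[
0\le\int h_C\dd\nu_t\le\frac{n|C_t|}{|B_t|}\le n2^{n-1}t.
\]
If $C$ contains a ball with center $x_0$ and radius $r$, then $h_C(u)\ge\langle x_0,u\rangle+r$ on $\Sph$. Hence $r\nu_t(\Sph)\le n2^{n-1}t-\langle x_0,e\rangle$, and partial limits exist. A partial limit $\nu$ satisfies $\int u\dd\nu=e$ and $\int h_C\dd\nu=0$, so it is concentrated on $N$. For a Borel set $A$, the vectors $\int_Au\dd\nu$ and $\int_{A^c}u\dd\nu$ lie in $N$ and their sum lies in the face $F$. So both lie in $F$. Shrinking $A$ to a point of the support shows that this point is in $F$.

As $F$ is a face of $N$ we have $N\cap E=F$. By polarity, $K$ is the closure of the cone generated by $\pi(C)$. The sets $t^{-1}\pi(B_t)=t^{-1}\pi(C)\cap\{\tau=1\}$ therefore increase to a set between $\ri D$ and $D$.
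\end{proof}

Let $\QQ$ be the class of upper semi-continuous, concave and $1$-homogeneous functions $q:K\to[0,\infty)$ which are not identically $0$. They are positive in the interior of $K$. Each $q\in\QQ$ defines a truncated cone of revolution
\[
P_q=\{(x,z):x\in K,\ \tau(x)\le1,\ |z|\le q(x)\}.
\]
Projecting its normals to $E$, we define a measure $\nu_q$ on $E\cap\Sph$ by
\begin{equation}\label{eq:nuq}
\int h\dd\nu_q=\frac{1}{|P_q\cap\{\tau=1\}|}\int h(\pi u)\dd S_{P_q}(u)-h(-e)
\end{equation}
for all continuous $1$-homogeneous $h$.

The lateral boundary of $P_q$ has a part where $|z|=q(x)$, with outer normal $(-\nabla q,z/|z|)$, and a part lying over $\partial K$. Integrating first over $z$, and then over $\tau$ in the first part, gives
\begin{multline}\label{eq:explicit}
\int_Dq^k\cdot\int h\dd\nu_q=\frac{k}{n-1}\int_Dq^{k-1}h(-\nabla q)\\
+\int_{\partial K\cap\{\tau\le1\}}q^k\,h(n_K)\dd\mathcal{H}^{m-1}.
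\end{multline}
Here $\nabla q$ is the gradient in $E$, which by homogeneity exists almost everywhere on $D$, and $n_K$ is the outer unit normal of $K$.

The cone $P_q$ has a conical point at the origin. A logarithmic stretching turns it into a ridge point:

\begin{prop}\label{prop:realize}
For every $q\in\QQ$ there is a convex body $C$, with $C\cap e^\perp=\{0\}$ and normal cone $F$ at the origin, such that $\nu_q$ is the limit of $(C,e)$.
\end{prop}

\begin{proof}
Let $\psi(s)=s\log(1+1/s)$ and $\psi(0)=0$. This function is concave and increasing, so
\[
C=\{(x,z):x\in K,\ \tau(x)\le1,\ |z|\le\psi(q(x))\}
\]
is a convex body, and $C\cap e^\perp=\{0\}$. A vector $(u',u'')$ is normal to $C$ at $0$ if and only if $\langle u',x\rangle+|u''|\psi(q(x))\le0$ for all $x\in K$ near $0$. Since $\psi(s)/s\to\infty$ as $s\to0^+$, this means that $u''=0$ and $u'\in F$.

The cap $C_t$ is the image under $(x,z)\mapsto(tx,\psi(t)z)$ of
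\[
P^t=\left\{(x,z):x\in K,\ \tau(x)\le1,\ |z|\le\psi(tq(x))/\psi(t)\right\}.
\]
By \eqref{eq:linear}, the factor $t^{m-1}\psi(t)^k$ cancels and
\[
\frac{1}{|B_t|}\int h\dd S_{C_t}=\frac{1}{|P^t\cap\{\tau=1\}|}\int h\Big(u',\frac{t}{\psi(t)}u''\Big)\dd S_{P^t}(u',u'').
\]
As $t\to0^+$ we have $t/\psi(t)\to0$, and $\psi(ts)/\psi(t)\to s$ uniformly for bounded $s\ge0$. Hence $P^t\to P_q$, their bases converge as well, and $\nu_t\to\nu_q$ by \eqref{eq:nuq}.
\end{proof}

\begin{prop}\label{prop:dominate}
Let $\nu$ be a partial limit of $(C,e)$, where $C$ has touching cone $F$ at $e$. Then there is $q\in\QQ$ such that
\[
\int h_L\dd\nu\ge\int h_L\dd\nu_q
\]
for every compact convex set $L\subseteq E$.
\end{prop}

\begin{proof}
Let $G_t\subseteq C_t$ be the convex hull of $B_t$ and the origin. Let $G_t^*$ be its Schwarz symmetral, in which every section parallel to $E^\perp$ is replaced by a ball of the same $k$-dimensional volume centered on $E$. It is convex by Brunn's theorem. The section of $G_t^*+\varepsilon L$ over $x$ is the largest of the sections of $G_t^*$ over the points of $x-\varepsilon L$, while the section of $G_t+\varepsilon L$ over $x$ contains all the corresponding sections of $G_t$. So $|G_t^*+\varepsilon L|\le|G_t+\varepsilon L|$, and \eqref{eq:variation} gives
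\begin{equation}\label{eq:chain}
\int h_L\dd\nu_t+h_L(-e)\ge\frac{1}{|B_t|}\int h_L\dd S_{G_t}\ge\frac{1}{|B_t|}\int h_L\dd S_{G_t^*}.
\end{equation}

The base of $G_t^*$ has area $|B_t|$. Since $h_L=h_L\circ\pi$, \eqref{eq:linear} shows that the ratio of the last integral to the base area is invariant under maps $(x,z)\mapsto(\alpha x,\beta z)$ with $\alpha,\beta>0$. Take $\alpha=1/t$, and choose $\beta$ so that the largest section has radius $1$. The new body is the convex hull of the origin and a base which lies in $D\times\{|z|\le1\}$, is invariant under the orthogonal group of $E^\perp$, projects onto $t^{-1}\pi(B_t)$, and contains a point with $|z|=1$.

Along a subsequence of the sequence defining $\nu$ these bases converge. By Lemma \ref{lem:basic} the limit projects onto $D$, so it is the base of $P_q$ for some $q\in\QQ$. We may now pass to the limit in \eqref{eq:chain}.
\end{proof}

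\section{Two dimensional touching cones}\label{sec:planar}

We now take $m=2$ and prove Theorem \ref{thm:planar}. Complete $e$ to an orthonormal basis $e,v$ of $E$. The extreme rays of $F$ are spanned by $a_+e+v$ and $a_-e-v$, for real numbers $a_\pm$ with $a=a_++a_->0$. Then
\[
D=\{-e+yv:-a_-\le y\le a_+\},
\]
and the triangle $T$ has height $1/a$.

It will be convenient to describe a measure by the slopes of $M_\nu$. Let $\nu\ne\delta_e$ be a measure on $F\cap\Sph$ with $\int u\dd\nu=e$, so that $M_\nu$ has height $H>0$. For $0<\xi<1$, let $\sigma_\pm(\xi)e\pm v$ be outer normals to the two sides of $M_\nu$ at height $H\xi^k$. The functions $\sigma_\pm\ge a_\pm$ are non-decreasing and uniquely determined almost everywhere. With $\gamma=\nu(\{e\})/(kH)$ we have
\begin{equation}\label{eq:slopes}
\int h\dd\nu=H\Big[\sum_\pm\int_0^1h(\sigma_\pm(\xi)e\pm v)\dd(\xi^k)+k\gamma\,h(e)\Big].
\end{equation}
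The data $(\sigma_+,\sigma_-,\gamma)$ determine $\nu$, because the factor $H$ is fixed by $\int u\dd\nu=e$.

\begin{lem}\label{lem:hardy}
Inequality \eqref{eq:criterion} is equivalent to
\begin{equation}\label{eq:hardy}
\int_0^1\frac{\sigma_+(\xi)+\sigma_-(\xi)-a}{\xi^2}\dd\xi+\gamma\le a.
\end{equation}
\end{lem}

\begin{proof}
Let $W(s)$ be the length of the section of $M_\nu$ at height $s\ge0$, and put $R(s)=1-as-W(s)$. Substituting $s=x/a$, and using $W=0$ on $(1/a,\infty)$, we have
\[
\int_0^\infty\frac{R(s)}{s^{2+1/k}}\dd s=a^{1+1/k}\Big[\int_0^1\frac{1-x-w_\nu(x)}{x^{2+1/k}}\dd x-\frac{k^2}{k+1}\Big].
\]
On the other hand $R(0)=0$, and $R'(H\xi^k)=\sigma_+(\xi)+\sigma_-(\xi)-a\ge0$ for almost every $\xi\in(0,1)$. At $H$ the function $R$ jumps up by $k\gamma H$, and beyond $H$ its slope is $-a$. By Fubini's theorem the same integral equals
\[
\frac{k}{k+1}\int_0^\infty\frac{\mathrm{d}R(s)}{s^{1+1/k}}
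=\frac{k^2}{k+1}H^{-1/k}\Big[\int_0^1\frac{\sigma_++\sigma_--a}{\xi^2}\dd\xi+\gamma-a\Big].
\]
The two brackets, which may be $+\infty$, therefore have the same sign.
\end{proof}

\begin{prop}\label{prop:cones}
A measure $\nu$ is of the form $\nu_q$ with $q\in\QQ$ if and only if it satisfies condition (3) of Theorem \ref{thm:planar}.
\end{prop}

\begin{proof}
By \eqref{eq:explicit}, multiplying $q$ by a constant does not change $\nu_q$, so we assume $\max_Dq=1$. Then
\[
P_q=\{-te+yv+z:\ |z|\le t\le1,\ -t\,y_-(|z|/t)\le y\le t\,y_+(|z|/t)\},
\]
where $y_\pm:[0,1]\to\RR$ are continuous, concave and non-increasing, with $y_\pm(0)=a_\pm$ and $y_+(1)+y_-(1)\ge0$. Conversely, every such pair of functions comes from some $q\in\QQ$.

The lateral boundary of $P_q$ consists of two graphs over $\{|z|\le t\le1\}$ and the part where $|z|=t$. On the graphs, the unit normal times the area element projects to
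\[
\big((y_\pm(\xi)-\xi y_\pm'(\xi))\,e\pm v\big)\dd t\dd z,\qquad\xi=|z|/t.
\]
If $\kappa_k$ is the volume of the unit ball of $E^\perp$, the image of $\mathrm{d}t\dd z$ under $\xi$ is $\frac{\kappa_k}{k+1}\mathrm{d}(\xi^k)$. On the remaining part the normal is $e+z/|z|$, and its contribution to $\int h(\pi u)\dd S_{P_q}$ is
\[
h(e)\int_0^1k\kappa_kt^{k-1}\cdot t\,(y_+(1)+y_-(1))\dd t=\frac{\kappa_k}{k+1}\,k\,(y_+(1)+y_-(1))\,h(e).
\]
The functions $y_\pm-\xi y_\pm'$ are non-decreasing and at least $a_\pm$. Comparing with \eqref{eq:slopes}, the data of $\nu_q$ are
\begin{equation}\label{eq:data}
\sigma_\pm=y_\pm-\xi y_\pm',\qquad\gamma=y_+(1)+y_-(1).
\end{equation}
It follows that $(\sigma_\pm-a_\pm)/\xi^2$ is the derivative of the non-negative function $(a_\pm-y_\pm)/\xi$. Its integral over $(0,1)$ is therefore at most $a_\pm-y_\pm(1)$. Adding the two inequalities gives \eqref{eq:hardy}, so $\nu_q$ satisfies (3).

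Conversely, let $\nu$ satisfy (3). Then $\nu\ne\delta_e$, since for $\delta_e$ the integral in \eqref{eq:criterion} diverges. Let $c\ge0$ be the right hand side of \eqref{eq:hardy} minus its left hand side, and define
\[
y_\pm(\xi)=a_\pm-\xi\Big(\frac c2+\int_0^\xi\frac{\sigma_\pm(\eta)-a_\pm}{\eta^2}\dd\eta\Big).
\]
These functions are continuous and non-increasing, $y_\pm(0)=a_\pm$, and \eqref{eq:data} holds. In particular $y_+(1)+y_-(1)\ge0$. Differentiating \eqref{eq:data} in the sense of distributions gives $\xi y_\pm''=-\sigma_\pm'\le0$, so $y_\pm$ are concave. They therefore come from some $q\in\QQ$. The measures $\nu_q$ and $\nu$ have the same data, so they are equal.
\end{proof}

It remains to pass from cones of revolution to arbitrary bodies. For this the form \eqref{eq:criterion} is the useful one, since it is monotone in $M_\nu$.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
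Propositions \ref{prop:cones} and \ref{prop:realize} show that (3) implies (2), and (2) trivially implies (1).

Assume (1). By Lemma \ref{lem:basic} we only have to prove \eqref{eq:criterion}. Take $q$ from Proposition \ref{prop:dominate}, and write $M=M_\nu$ and $M'=M_{\nu_q}$. By the symmetry of the mixed area, the proposition says that
\begin{equation}\label{eq:mixed}
\int h_{M'}\dd S_L\le\int h_M\dd S_L
\end{equation}
for every compact convex $L\subseteq E$, where $S_L$ is now the length measure of $L$.

We claim that $M$ contains a translate of $M'$. This is the planar case of a containment theorem of Lutwak \cite{Lutwak}, and the argument is short. If the claim fails then
\[
\min_{x\in E}\ \max_{u\in E\cap\Sph}\big(h_{M'}(u)+\langle x,u\rangle-h_M(u)\big)>0.
\]
By the minimax theorem there is then a centered probability measure $\eta$ on the circle with $\int(h_{M'}-h_M)\dd\eta>0$. By Minkowski's theorem $\eta=S_L$ for some $L$, possibly a segment, and this contradicts \eqref{eq:mixed}.

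So we may assume $M'\subseteq M$. The base of $M'$ has length $1$, and all sections of $M$ at positive height are shorter than $1$. Hence the two bases coincide, and $w_\nu\ge w_{\nu_q}$. Since $\nu_q$ satisfies \eqref{eq:criterion} by Proposition \ref{prop:cones}, so does $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:endpoints}]
Consider the endpoint in the direction $a_+e+v$, and suppose that $\nu(I_\varepsilon)\le A\varepsilon^k$ for all $\varepsilon$. The corresponding side of $M_\nu$, up to height $H\xi^k$, has length at least $H\xi^k$. Its normals are within angle $\sigma_+(\xi)-a_+$ of the endpoint. Therefore $\sigma_+(\xi)-a_+\ge(H/A)^{1/k}\xi$, and the integral in \eqref{eq:hardy} diverges. This contradicts Theorem \ref{thm:planar}.
\end{proof}

\section{General ridge points}\label{sec:general}

Theorem \ref{thm:planar} relies on the fact that a planar convex set can be written down explicitly from its length measure. When $\dim F\ge3$ this is no longer available, and we do not obtain a criterion like \eqref{eq:criterion}. We can still answer two basic questions completely: where a limit measure can be supported, and what it can look like in the interior of $F$, up to normalization.

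In this section $F\subseteq\RR^n$ is a pointed closed convex cone of dimension $2\le m\le n-1$, and $e\in\ri F$ is a unit vector. By a limit or partial limit \emph{of type $(F,e)$} we mean one coming from a convex body with touching cone $F$ at $e$. The first result extends Theorem \ref{thm:plakhov}(3) to all ridge points:

\begin{thm}\label{thm:support}
For a closed set $Z\subseteq\Sph$ the following are equivalent:
\begin{enumerate}
\item $Z$ is the support of a partial limit of type $(F,e)$.
\item $Z$ is the support of a limit of type $(F,e)$.
\item $Z\subseteq F$, and $Z$ meets every extreme ray of $F$.
\end{enumerate}
\end{thm}

For the second result let $\Omega=\Sph\cap\ri F$. We measure how deep a vector $u\in F$ lies inside $F$ by
\[
\rho(u)=\max\{s:u-se\in F\}.
\]
Thus $\rho(e)=1$, and $\rho$ vanishes exactly on the relative boundary of $F$.

\begin{thm}\label{thm:minkowski}
For every non-zero finite Borel measure $\mu$ on $\Omega$ there are $c>0$ and a limit $\nu$ of type $(F,e)$ such that $\nu|_\Omega=c\mu$. On the other hand, every partial limit of type $(F,e)$ satisfies
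\begin{equation}\label{eq:bound}
\int\rho\dd\nu\le\frac{n-m}{n-1},
\end{equation}
and this bound is attained.
\end{thm}

Inequality \eqref{eq:bound} shows that the constant $c$ cannot be omitted. It also gives the sharp bound $\nu(\{e\})\le\frac{n-m}{n-1}$, which interpolates between the value $1$ at regular points and the value $0$ at conical points.

The existence statement is a Minkowski problem for the measures $\nu_q$. In terms of the unbounded convex set $\{q\ge1\}$ it is a weighted Minkowski problem with a homogeneous weight, of the kind Schneider solved in \cite{SchneiderWeighted} for a different range of degrees. We use the same variational method, and give a full proof for the degrees we need.

\section{Constructing limit measures}\label{sec:existence}

We return to the notation of Section \ref{sec:cones}. By Proposition \ref{prop:realize}, both existence statements reduce to finding a suitable $q\in\QQ$. For $u\in\overline\Omega=F\cap\Sph$ write $\lambda_u(x)=-\langle u,x\rangle$. For fixed $y\in\ri D$, the numbers $\lambda_u(y)$ are bounded below by a positive constant.

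\begin{proof}[Proof of Theorem \ref{thm:support}]
Clearly (2) implies (1). Assume (1), and let $\nu$ be the partial limit. Then $Z\subseteq F$ by Lemma \ref{lem:basic}. Suppose $x\in E$ satisfies $\langle x,u\rangle\le0$ for all $u\in Z$. Proposition \ref{prop:dominate} with $L=[0,x]$ gives $\int\langle x,u\rangle_+\dd\nu_q=0$. Hence $\langle x,u\rangle\le0$ for every $u\ne-e$ in the support of $S_{P_q}$. A convex body is the intersection of its supporting half-spaces with normals in the support of its surface area measure, so $\varepsilon x\in P_q$ for small $\varepsilon>0$. Thus $x\in K$. By polarity, the closed convex cone generated by $Z$ is $F$. As $Z$ is compact and $F$ is pointed, $Z$ meets every extreme ray of $F$.

Now assume (3), and let $u_1,u_2,\ldots$ be a finite or infinite sequence of distinct points which is dense in $Z$. We choose numbers $\alpha_j>0$ inductively, and set $q_j=\min_{i\le j}\alpha_i\lambda_{u_i}$. Start with $\alpha_1=1$ and $U_1=\ri D$. Given $q_{j-1}$, let $\alpha^*\le\infty$ be the supremum of $q_{j-1}/\lambda_{u_j}$ on $\ri D$. For $\alpha<\alpha^*$ the open set
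\[
\{y\in\ri D:\alpha\lambda_{u_j}(y)<q_{j-1}(y)\}
\]
is non-empty. Its measure tends to $0$ as $\alpha\to\alpha^*$, because $u_j$ differs from $u_1,\ldots,u_{j-1}$. Choose $\alpha_j$ so that the corresponding set $U_j$ satisfies $0<|U_j|\le|U_{j-1}|/3$.

The function $q=\inf_j\alpha_j\lambda_{u_j}$ equals $\alpha_j\lambda_{u_j}$ on $U_j\setminus\bigcup_{i>j}U_i$, a set of positive measure. So $q\in\QQ$, and $\nu_q(\{u_j\})>0$ for all $j$ by \eqref{eq:explicit}. If $q$ is differentiable at $y\in\ri D$, the vectors $\alpha_ju_j$ that nearly attain the infimum at $y$ are bounded and can only accumulate at $-\nabla q(y)$. Hence the first term of \eqref{eq:explicit} is concentrated on $Z$. So is the second, since the normal at a regular boundary point of $K$ spans an extreme ray of $F$. The support of $\nu_q$ is therefore $Z$, which proves (2).
\end{proof}

For Theorem \ref{thm:minkowski} we need a dual description of $q\in\QQ$. Define
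\[
q^\circ(u)=\inf_{y\in\ri D}\frac{\lambda_u(y)}{q(y)},\qquad u\in\overline\Omega.
\]
This function is upper semi-continuous. Note that $\rho(u)=\min_D\lambda_u=-h_D(u)$. So if $r=\max_{y\in D}|y|$, then
\begin{equation}\label{eq:dualbounds}
\frac{\rho(u)}{\max_Dq}\le q^\circ(u)\le\frac{r}{\max_Dq}.
\end{equation}
The next lemma plays the role of Alexandrov's variational lemma. Its pointwise proof is the one used for the Legendre transform in \cite[Proposition 2.1]{Rotem}.

\begin{lem}\label{lem:derivative}
Let $q\in\QQ$, and let $f$ be continuous with compact support in $\Omega$. For small $|s|$ define $q_s$ in the interior of $K$ by
\[
\frac{1}{q_s(x)}=\max_{u\in\overline\Omega}\frac{q^\circ(u)+sf(u)}{\lambda_u(x)}.
\]
Then $q_s$ extends to a function in $\QQ$ with $q_s^\circ\ge q^\circ+sf$, and $|q_s/q-1|\le A|s|$ for a constant $A$. At every $y\in\ri D$ where $q$ is differentiable,
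\[
\frac{\mathrm{d}}{\mathrm{d}s}\Big|_{s=0}q_s(y)=-q(y)\,|\nabla q(y)|\,f\Big(-\frac{\nabla q(y)}{|\nabla q(y)|}\Big).
\]
\end{lem}

\begin{proof}
By definition $q^\circ(u)/\lambda_u(y)\le1/q(y)$. Equality holds if and only if a positive multiple of $\lambda_u$ lies above $q$ and touches it at $y$, that is, if and only if $-u$ is the direction of a supergradient of $q$ at $y$. Supergradients exist, are non-zero and lie in $-F$. Hence $q_0=q$, and at a point of differentiability the maximizer is unique, namely $u_0=-\nabla q(y)/|\nabla q(y)|$.

By \eqref{eq:dualbounds}, $|f|$ is at most a constant times $q^\circ$, which gives the bound on $q_s/q$. The function $q_s$ is an infimum of linear functions, so it extends to an element of $\QQ$. The inequality for $q_s^\circ$ is immediate from the definitions.

Let $u_s$ be a maximizer in the definition of $1/q_s(y)$. By upper semi-continuity every accumulation point of $u_s$ as $s\to0$ is a maximizer for $s=0$, so $u_s\to u_0$. Also
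\[
s\,\frac{f(u_0)}{\lambda_{u_0}(y)}\le\frac{1}{q_s(y)}-\frac{1}{q(y)}\le s\,\frac{f(u_s)}{\lambda_{u_s}(y)}.
\]
So $1/q_s(y)$ has derivative $f(u_0)/\lambda_{u_0}(y)$ at $s=0$. Euler's identity gives $\lambda_{u_0}(y)=q(y)/|\nabla q(y)|$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minkowski}]
Let $\Phi(s)=s^{k-1}/(k-1)$ if $k\ge2$, and $\Phi(s)=\log s$ if $k=1$. Consider the problem
\[
\sup\Big\{\int_D\Phi(q):\ q\in\QQ,\ \int q^\circ\dd\mu\ge1\Big\}.
\]
Small multiples of $\tau$ are admissible. By \eqref{eq:dualbounds} every admissible $q$ satisfies $\max_Dq\le r\mu(\Omega)$. So there is a maximizing sequence $q_j$ which converges pointwise on $\ri D$ to a concave function $q\ge0$. By Fatou's lemma $\int_D\Phi(q)$ is at least the supremum. In particular $q\not\equiv0$, and $q$ extends to an element of $\QQ$. The numbers $\max_Dq_j$ stay away from $0$, so the functions $q_j^\circ$ are uniformly bounded. Since $q^\circ\ge\limsup_jq_j^\circ$, Fatou's lemma also shows that $q$ is admissible. Thus $q$ is a maximizer.

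Let $f$ and $q_s$ be as in Lemma \ref{lem:derivative}. For small $|s|$ the function $(1+s\int f\dd\mu)\,q_s$ is admissible, and for $s=0$ it equals $q$. The bound on $q_s/q$ allows us to differentiate under the integral sign, and we obtain
\[
0=\int_Dq^{k-1}\cdot\int f\dd\mu-\int_Dq^{k-1}|\nabla q|\,f\Big(-\frac{\nabla q}{|\nabla q|}\Big).
\]
The normals $n_K$ lie in the relative boundary of $F$, where $f$ vanishes. So by \eqref{eq:explicit} this identity reads $\int f\dd\nu_q=c\int f\dd\mu$, with
\[
c=\frac{k}{n-1}\cdot\frac{\int_Dq^{k-1}}{\int_Dq^k}.
\]
As $f$ was arbitrary, $\nu_q|_\Omega=c\mu$. By Proposition \ref{prop:realize}, $\nu_q$ is a limit of type $(F,e)$.

Finally we prove \eqref{eq:bound}. For any $q\in\QQ$ and almost every $y\in D$ we have $h_D(-\nabla q(y))\ge-\langle y,\nabla q(y)\rangle=-q(y)$, while $h_D(n_K)=0$. Hence \eqref{eq:explicit} gives $\int h_D\dd\nu_q\ge-k/(n-1)$. Since $\rho=-h_D$, Proposition \ref{prop:dominate} with $L=D$ yields \eqref{eq:bound}. For $q=\tau$ we have $\nu_q|_\Omega=\frac{k}{n-1}\delta_e$, so equality is attained.
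\end{proof}

\end{document}
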